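\documentclass[acmsmall,nonacm]{acmart}
\usepackage{amsmath}
\DeclareMathOperator{\dv}{div}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Optimal Prices From a Unit Current]{Deriving a Vehicle Service Provider's Optimal Prices Using a Unit Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vehicle service provider who shows ads to its passengers must price every origin-destination pair while keeping its vehicles balanced across locations. Yu, Wei, and Berry expressed the optimal prices through effective resistances, by solving a Laplacian system for the dual variables with a generalized inverse. In this work, we give a simpler proof that avoids this system. We observe that the marginal payoff of moving vehicles along a unit electrical current is the same under all feasible prices, so it can be evaluated without knowing the optimum. The proof uses only summation by parts and the definition of effective resistance. It also gives the prices when some pairs are left unserved, with no need for dual variables. Furthermore, we give short proofs of the remaining theorems of Yu, Wei, and Berry, on price sensitivity, consumer surplus, and advertiser selection.
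\end{abstract}

\maketitle

\section{Introduction}
In-vehicle ads make some trips more profitable than others. A vehicle service provider would like to lower the prices of these trips, but every vehicle that leaves a location has to be replaced by one that arrives. Hence, the ad revenue on one arc (i.e., origin-destination pair) can move prices throughout the network.

Yu, Wei, and Berry \cite{YWB} described this effect exactly. Their main theorem \cite[Theorem 3.3]{YWB} gives the optimal prices and the differences of the optimal dual variables in terms of the effective resistances of an electrical network. Their other four theorems are derived from it.

\subsection{Our Work}
In this work, we look for a more direct route to these results. We ask three questions:

\emph{Q1: Can the optimal prices be obtained directly from the definition of effective resistance}?

\emph{Q2: Does the argument still work when the provider leaves some arcs unserved}?

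\emph{Q3: How much electrical network theory do the other theorems require}?

The obstacle is that the marginal payoff on an arc depends on the unknown optimal flow. Our key idea is to spread a unit of vehicles from $i$ to $j$ over the network, in the way that an electrical current spreads. The unknown flow then enters the total marginal payoff only through its inner product with the voltage drops, and this inner product is zero by flow balance. At the optimum, the current and a served direct arc have the same marginal payoff, which determines the arc's price. Our answers are as follows.

{\bf 1. Optimal Prices (Theorem \ref{thm:price}).} We prove the main theorem of \cite{YWB}, with both of its formulas and under the same hypotheses. The proof consists of three displayed identities and a substitution (Appendix \ref{app:main}), and it quotes no result.

{\bf 2. Unserved Arcs (Theorem \ref{thm:general}).} A single perturbation of the optimal flow gives the prices for all parameter values. We also cover the situation where the served arcs form a disconnected network.

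{\bf 3. Sensitivity, Surplus, and Advertisers (Theorems \ref{thm:arcs}, \ref{thm:cs}, and \ref{thm:select}).} We recover the other four theorems of \cite{YWB}. In particular, the relation between the payoff and the consumer surplus, obtained there by a long computation with resistance sum rules, follows from rescaling the flow.

\subsection{Related Work}
We draw on three lines of research.

\subsubsection{Pricing Under Flow Balance}
Banerjee \emph{et al.} in \cite{BFL} and Bimpikis \emph{et al.} in \cite{BCS} studied spatial pricing for vehicle services, and Chen \emph{et al.} in \cite{CSTZ} characterized optimal prices by a primal-dual analysis. The closest work is \cite{YWB}, to which the model, the associated electrical network, and the formulas proved here are due. Its authors later applied the same construction to pricing with unknown demand \cite{YWB2}. Our contribution lies in the proofs.

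\subsubsection{Electrical Networks}
The identities that we use are classical, although we prove them all. Summation by parts on a network is the basis of Tellegen's theorem \cite{Tel} and of reciprocity. Identity (\ref{eq:three}), which relates a potential to effective resistances, is a form of the sharpened triangle inequality of Tetali \cite{Tet}; see also de Jong and Shokrieh \cite[Section 4.2]{JS}. The perturbation in Appendix \ref{app:general} is the familiar projection of an edge onto the cycle space \cite[Chapter 2]{LP}, whose matrix is computed in \cite{JS}. Rebeschini and Tatikonda in \cite{RT} analyzed the sensitivity of optimal network flows through the generalized inverse of a Laplacian. Our argument instead tests optimality against one current.

\subsubsection{Monopoly With Linear Demand}
It is a textbook fact that a single-product monopolist with linear demand and constant unit cost earns twice the consumer surplus. Armstrong and Vickers in \cite{AV} simplified multiproduct pricing by working with quantities and exploiting homotheticity. Our rescaling argument applies this point of view to balanced flows.

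\section{Model}
\subsection{Users' Demand and Provider's Decisions}
We use the model of \cite{YWB}. The locations $\cN=\{1,\ldots,N\}$ and the arcs $\cA$ form a weakly connected directed graph without loops. Each arc $e=(i,j)$ has a traffic demand $\theta_e>0$, a travel time $\xi_e>0$, and a unit ad revenue $a_e\ge0$. We use the subscripts $e$ and $ij$ interchangeably, and let $\theta_{ij}=0$ for $(i,j)\notin\cA$. The unit cost is $c<1$. If the provider sets a price $p_e\le1$, then arc $e$ carries the flow $q_e=\theta_e(1-p_e)$ and contributes $\xi_eq_e(p_e+a_e-c)$ to the payoff. We abbreviate $g_e\triangleq1+a_e-c$.

For $z\in\mathbb R^{\cA}$ and $f\in\mathbb R^{\cN}$, we denote the net outflow at a location and the drop along an arc by
\[
(\dv z)_k\triangleq\sum_{y:(k,y)\in\cA}z_{ky}-\sum_{x:(x,k)\in\cA}z_{xk},
\qquad (\nabla f)_{xy}\triangleq f_x-f_y.
\]
Collecting the coefficient of each $f_k$ gives the summation by parts formula
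\begin{align}
\sum_{e}z_e(\nabla f)_e=\sum_{k}f_k(\dv z)_k.\label{eq:parts}
\end{align}
Taking $f$ constant shows that the entries of $\dv z$ sum to zero. Products of vectors are taken entrywise, and $\delta_k$ and $\delta_e$ denote coordinate vectors. The value of having vehicles at location $k$ is
\[
v_k\triangleq\bigl(\dv(\theta g)\bigr)_k,\qquad\text{so that}\quad\sum_kv_k=0.
\]

\subsection{Provider's Problem}
Written in terms of flows, the pricing problem of \cite{YWB} is
\begin{align}
\max~\Pi(q)\triangleq\sum_e\xi_eq_e\Bigl(g_e-\frac{q_e}{\theta_e}\Bigr)
\qquad{\rm s.t.}\quad\dv q=0,\quad q\ge0.\label{eq:problem}
\end{align}
The objective is a strictly concave quadratic and the feasible set is a closed convex cone. Hence, there is a unique optimal flow $q^*$, and we denote its prices by $p^*$. The \emph{marginal payoff} on arc $e$ determines the arc's price:
\begin{align}
m_e\triangleq\frac{\partial\Pi}{\partial q_e}=\xi_e\Bigl(g_e-\frac{2q_e}{\theta_e}\Bigr),
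\qquad\text{i.e.,}\qquad p_e=\frac{1-a_e+c}{2}+\frac{m_e}{2\xi_e}.\label{eq:marginal}
\end{align}
Let $m^*$ be the marginal payoff vector at $q^*$. As in \cite{YWB}, \emph{optimal dual variables} for the flow balance constraints and the constraints $p_e\le1$ are vectors $\lambda^*$ and $\mu^*$ that satisfy the KKT conditions
\begin{align}
m_e^*=(\nabla\lambda^*)_e-\mu_e^*/\theta_e,\qquad\mu_e^*\ge0,\qquad\mu_e^*q_e^*=0,\qquad\forall e\in\cA.\label{eq:dual}
\end{align}

\section{Optimal Spatial Pricing}
In this section, we introduce unit currents and use them to determine the prices. All proofs are given in the appendix.

\subsection{Marginal Payoff of a Unit Current}
We replace each arc $e$ by a resistor of conductance $w_e\triangleq\theta_e/\xi_e$. Opposite arcs act in parallel and their conductances add, so this is the electrical network of \cite{YWB}. A \emph{unit potential from $i$ to $j$} is a vector $f\in\mathbb R^{\cN}$ whose current $I=w\nabla f$ satisfies $\dv I=\delta_i-\delta_j$. We call $I$ the \emph{unit current from $i$ to $j$}. The \emph{effective resistance} is the voltage $R_{ij}\triangleq f_i-f_j$. Appendix \ref{app:exist} recalls why this is well defined, and why $R_{ii}=0$ and $R_{ij}=R_{ji}$.

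The following proposition shows that the marginal payoff of a unit current does not depend on the provider's flow.

\begin{proposition}\label{prop:current}
Let $I$ be the unit current from $i$ to $j$, where $i,j\in\cN$. At every $q$ with $\dv q=0$,
\[
\sum_eI_em_e=\frac12\sum_{k\in\cN}(R_{jk}-R_{ik})v_k.
\]
\end{proposition}

\subsection{$\mu^*=0$ Case}
Applying the proposition at $q^*$ gives the main theorem \cite[Theorem 3.3]{YWB}.

\begin{theorem}\label{thm:price}
If $(\lambda^*,\mu^*)$ are optimal dual variables with $\mu^*=0$, then
\begin{align}
\lambda_i^*-\lambda_j^*&=\frac12\sum_{k\in\cN}(R_{jk}-R_{ik})v_k,&&\forall i,j\in\cN,\label{eq:lambda}\\
p_{ij}^*&=\frac{1-a_{ij}+c}{2}+\frac1{4\xi_{ij}}\sum_{k\in\cN}(R_{jk}-R_{ik})v_k,&&\forall(i,j)\in\cA.\label{eq:price}
\end{align}
\end{theorem}

{\bf Remark 1:} Our proof differs from the one in \cite{YWB} in three respects:
\begin{itemize}
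\item First, that proof assembles a system $L\lambda^*=v$ and describes its solution space, using the generalized inverse $L^+$ and a quoted formula for $LL^+$. We neither form nor solve this system.
\item Second, that proof converts the entries of $L^+$ to resistances by the quoted formula $R_{ij}=l_{ii}^++l_{jj}^+-2l_{ij}^+$. We work with the definition of $R_{ij}$. The only linear algebra that remains is the existence of unit potentials, without which the theorem cannot be stated.
\item Third, the resistance term acquires a direct meaning. The right side of (\ref{eq:lambda}) is the marginal payoff of moving vehicles from $i$ to $j$ along the current, under any feasible prices.
\end{itemize}

\subsection{General Case}
Next, we allow arbitrary parameters. Consider a served arc $(i,j)$, i.e., one with $q_{ij}^*>0$. The provider can send slightly more vehicles along it and return them along the unit current in the network of served arcs. It can also do the reverse. This round trip therefore has zero marginal payoff, and Proposition \ref{prop:current} gives the price.

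\begin{theorem}\label{thm:general}
Let $\cB$ be either (a) the set $\{e:q_e^*>0\}$, or (b) the set $\{e:\mu_e^*=0\}$ for some optimal dual variables $(\lambda^*,\mu^*)$. Then $p_e^*=1$ for $e\notin\cB$. Let $\cC$ be a weakly connected component of $(\cN,\cB)$, and define $\hat R$ and $\hat v$ as $R$ and $v$, using only the arcs of $\cC$. For every arc $(i,j)$ of $\cC$,
\begin{align}
p_{ij}^*=\frac{1-a_{ij}+c}{2}+\frac1{4\xi_{ij}}\sum_{k\in\cC}(\hat R_{jk}-\hat R_{ik})\hat v_k.\label{eq:general}
\end{align}
In case (b), we also have $\lambda_i^*-\lambda_j^*=\frac12\sum_{k\in\cC}(\hat R_{jk}-\hat R_{ik})\hat v_k$ for all locations $i,j$ of $\cC$.
\end{theorem}

Case (a) involves no dual variables, in either its statement or its proof. Case (b) is the extension in \cite[Section 3.2]{YWB}, where the sum runs over all of $\cN$. The two statements agree when $(\cN,\cB)$ is weakly connected. Otherwise, the resistances between components are infinite, and the sum has to be restricted as in (\ref{eq:general}).

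\section{Influence Between Arcs}
In this section, we vary one unit ad revenue $a_{xy}$. Since the resistances do not depend on it, we obtain \cite[Theorem 4.1]{YWB} by differentiation.

\begin{theorem}\label{thm:arcs}
Let $(i,j),(x,y)\in\cA$. On any interval of values of $a_{xy}$ on which the $\mu^*=0$ case holds, $p_{ij}^*$ is affine in $a_{xy}$, with slope
\begin{align}
\frac{\partial p_{ij}^*}{\partial a_{xy}}=-\frac12\mathbf 1_{\{i=x,\,j=y\}}+\frac{\theta_{xy}}{4\xi_{ij}}\bigl(R_{jx}-R_{ix}-R_{jy}+R_{iy}\bigr).\label{eq:slope}
\end{align}
Moreover, with no assumption on $\mu^*$, the price $p_{xy}^*$ is non-increasing in $a_{xy}$.
\end{theorem}

In the general case, the same differentiation applies to (\ref{eq:general}) on any interval on which $\cB$ stays fixed. It gives (\ref{eq:slope}) with $\hat R$ in place of $R$ if both arcs belong to the same component of $(\cN,\cB)$, and zero otherwise.

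\section{Provider Payoff and Consumer Surplus}
In this section, we compare the optimal payoff $\Pi^{\rm provider}\triangleq\Pi(q^*)$ with the consumer surplus
\[
{\rm CS}\triangleq\frac12\sum_e\theta_e\xi_e(1-p_e^*)^2=\sum_e\frac{\xi_e(q_e^*)^2}{2\theta_e}.
\]
The next theorem is \cite[Theorem 5.3]{YWB}, including its general case.

\begin{theorem}\label{thm:cs}
For all parameter values, $\Pi^{\rm provider}=2\,{\rm CS}=\frac12\sum_e\xi_eg_eq_e^*$. Both $\Pi^{\rm provider}$ and ${\rm CS}$ are non-decreasing in each $a_{xy}$.
\end{theorem}

{\bf Remark 2:} The identity holds because positive multiples of a feasible flow are feasible. Its proof needs neither resistances nor a formula for the prices.

\section{Collaboration with Advertisers}
In this section, the provider selects one advertiser. We first express its optimal payoff through a quadratic form in $v$, which is equivalent to \cite[Proposition 6.1]{YWB}.

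\begin{proposition}\label{prop:payoff}
In the $\mu^*=0$ case,
\begin{align}
4\,\Pi^{\rm provider}=\sum_e\theta_e\xi_eg_e^2+\frac12\sum_{i,k\in\cN}R_{ik}v_iv_k.\label{eq:payoff}
\end{align}
\end{proposition}

Selecting the \emph{arc-based advertiser} $(i,j)$ sets $a_{ij}=b_{ij}\ge0$. Selecting the \emph{location-based advertiser} $k$ sets $a_{sk}=d_{sk}\ge0$ on every arc $(s,k)$. In both cases, all other unit ad revenues are zero. Substitution into (\ref{eq:payoff}) gives \cite[Theorems 6.2 and 6.4]{YWB}.

\begin{theorem}\label{thm:select}
Suppose that $\theta_{ij}=\theta_{ji}$ for all $(i,j)\in\cA$, and that each candidate advertiser leads to the $\mu^*=0$ case. The optimal arc-based advertisers are those that maximize
\begin{align}
\theta_{ij}\xi_{ij}\bigl(b_{ij}^2+2(1-c)b_{ij}\bigr)-\theta_{ij}^2b_{ij}^2R_{ij},\label{eq:arcscore}
\end{align}
and this expression increases with $b_{ij}$. The optimal location-based advertisers are those that maximize
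\begin{align}
\sum_s\theta_{sk}\xi_{sk}\bigl(d_{sk}^2+2(1-c)d_{sk}\bigr)+\frac12\sum_{s,t}\theta_{sk}\theta_{tk}d_{sk}d_{tk}\bigl(R_{st}-R_{sk}-R_{tk}\bigr),\label{eq:locscore}
\end{align}
where $s$ and $t$ range over the origins of the arcs into $k$.
\end{theorem}

\section{Conclusion}
We derived the pricing formula of \cite{YWB} from one observation: flow balance makes the marginal payoff of a unit current independent of the prices. The results on sensitivity and advertiser selection follow from the formula, while the result on consumer surplus follows from rescaling alone.

Our argument relies on linear demand, which makes $w_em_e$ a constant minus $2q_e$ on every arc. It does not cover the extended model that \cite{YWB} examines numerically, with general demand, empty vehicles, and a limited fleet. Bounding the error of the resistance formula in that model is a natural next step.

\appendix

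\section{Proofs of Proposition \ref{prop:current} and Theorem \ref{thm:price}}\label{app:main}
\begin{proof}[Proof of Proposition \ref{prop:current}]
Write $I=w\nabla f$. By (\ref{eq:marginal}), $wm=\theta g-2q$, and hence $\dv(wm)=v$. Summation by parts (\ref{eq:parts}) gives
\begin{align}
\sum_eI_em_e=\sum_ew_em_e(\nabla f)_e=\sum_kf_kv_k.\label{eq:cancel}
\end{align}
Fix $k$, and let $h$ be a unit potential from $j$ to $k$. Applying (\ref{eq:parts}) to each of the currents $w\nabla f$ and $w\nabla h$, we get
\begin{align}
h_i-h_j=\sum_ew_e(\nabla f)_e(\nabla h)_e=f_j-f_k.\label{eq:recip}
\end{align}
Since $f+h$ is a unit potential from $i$ to $k$, it follows that
\begin{align}
R_{jk}-R_{ik}=(h_j-h_k)-(f_i+h_i-f_k-h_k)=2f_k-f_i-f_j.\label{eq:three}
\end{align}
Multiply (\ref{eq:three}) by $v_k/2$ and sum over $k$. Because $\sum_kv_k=0$, the right side becomes $\sum_kf_kv_k$, and (\ref{eq:cancel}) completes the proof.
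\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:price}]
The hypothesis says that $m^*=\nabla\lambda^*$. Hence, $\sum_eI_em_e^*=\lambda_i^*-\lambda_j^*$ by (\ref{eq:parts}), and Proposition \ref{prop:current} gives (\ref{eq:lambda}). Substituting $m_{ij}^*=\lambda_i^*-\lambda_j^*$ into (\ref{eq:marginal}) gives (\ref{eq:price}).
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{app:general}
\begin{proof}
In both cases, $q_e^*=0$ and thus $p_e^*=1$ for $e\notin\cB$. Every arc with positive flow that meets $\cC$ is therefore an arc of $\cC$. Hence, the restriction of $q^*$ to $\cC$ is balanced, and Proposition \ref{prop:current} applies to the network $\cC$. For $i,j\in\cC$, let $I$ be the unit current from $i$ to $j$ in $\cC$, extended by zero to the other arcs. Then
\[
\sum_eI_em_e^*=\frac12\sum_{k\in\cC}(\hat R_{jk}-\hat R_{ik})\hat v_k.
\]
By (\ref{eq:marginal}), formula (\ref{eq:general}) follows once the left side is shown to equal $m_{ij}^*$ for every arc $(i,j)$ of $\cC$.

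In case (a), the round trip $z=\delta_{(i,j)}-I$ satisfies $\dv z=0$ and vanishes wherever $q^*$ does. Thus $q^*+tz$ is feasible for all small $|t|$, and optimality gives $0=\sum_ez_em_e^*=m_{ij}^*-\sum_eI_em_e^*$.

In case (b), $m^*=\nabla\lambda^*$ on $\cB$. By (\ref{eq:parts}), the left side equals $\lambda_i^*-\lambda_j^*$ for all $i,j\in\cC$. This proves the formula for the dual variables, and the value is $m_{ij}^*$ when $(i,j)$ is an arc of $\cC$.
\end{proof}

\section{Proof of Theorem \ref{thm:arcs}}
\begin{proof}
Raising $a_{xy}$ by $t$ adds $t\theta_{xy}(\delta_x-\delta_y)$ to $v$ and leaves $R$ unchanged. Hence, (\ref{eq:slope}) follows from (\ref{eq:price}).

The monotonicity is a standard revealed preference argument. Raising $a_{xy}$ by $t>0$ changes the objective to $\Pi(q)+t\xi_{xy}q_{xy}$. If $q'$ is the new optimal flow, then
\[
t\xi_{xy}(q'_{xy}-q_{xy}^*)\ge\Pi(q^*)-\Pi(q')\ge0,
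\]
by the optimality of $q'$ and of $q^*$, respectively. The flow on $(x,y)$ does not fall, so its price does not rise.
\end{proof}

\section{Proof of Theorem \ref{thm:cs}}
\begin{proof}
Let $G=\sum_e\xi_eg_eq_e^*$. The flow $tq^*$ is feasible for every $t>0$, so $\Pi(tq^*)=tG-2t^2\,{\rm CS}$ is maximized at $t=1$. Setting the derivative to zero gives $G=4\,{\rm CS}$, and hence $\Pi^{\rm provider}=2\,{\rm CS}=G/2$.

The feasible set does not depend on $a_{xy}$, and $\Pi(q)$ is non-decreasing in $a_{xy}$ for each feasible $q$. Therefore, so are its maximum $\Pi^{\rm provider}$ and ${\rm CS}=\Pi^{\rm provider}/2$.
\end{proof}

\section{Proofs of Proposition \ref{prop:payoff} and Theorem \ref{thm:select}}
\begin{proof}[Proof of Proposition \ref{prop:payoff}]
By (\ref{eq:marginal}), $2\xi_eq_e^*=\theta_e(\xi_eg_e-m_e^*)$. Using Theorem \ref{thm:cs}, $m^*=\nabla\lambda^*$, and (\ref{eq:parts}), we get
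\[
4\,\Pi^{\rm provider}=\sum_e\theta_eg_e(\xi_eg_e-m_e^*)=\sum_e\theta_e\xi_eg_e^2-\sum_i\lambda_i^*v_i.
\]
By (\ref{eq:lambda}), $\lambda_i^*$ equals $-\frac12\sum_kR_{ik}v_k$ plus a constant that does not depend on $i$. The constant drops out because $\sum_iv_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:select}]
Symmetric demand gives $\dv\theta=0$, so $v=\dv(\theta a)$. For the location-based advertiser $k$, this reads $v=\sum_s\theta_{sk}d_{sk}(\delta_s-\delta_k)$. Moreover,
\[
g_e^2=(1-c)^2+a_e^2+2(1-c)a_e,\qquad
(\delta_s-\delta_k)^{\top}R\,(\delta_t-\delta_k)=R_{st}-R_{sk}-R_{tk}.
\]
By (\ref{eq:payoff}), $4\,\Pi^{\rm provider}$ equals (\ref{eq:locscore}) plus $(1-c)^2\sum_e\theta_e\xi_e$, and the latter is the same for all advertisers. With ad revenue on the single arc $(i,j)$, the same computation gives (\ref{eq:arcscore}) in place of (\ref{eq:locscore}).

Finally, let $f$ be a unit potential from $i$ to $j$. By (\ref{eq:parts}), $R_{ij}=\sum_ew_e(\nabla f)_e^2\ge w_{ij}R_{ij}^2$, so $w_{ij}R_{ij}\le1$. In (\ref{eq:arcscore}), the coefficient of $b_{ij}^2$ is thus $\theta_{ij}\xi_{ij}(1-w_{ij}R_{ij})\ge0$, and the coefficient of $b_{ij}$ is positive because $c<1$. Hence, (\ref{eq:arcscore}) increases with $b_{ij}\ge0$.
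\end{proof}

\section{Existence of Unit Potentials}\label{app:exist}
For completeness, we include the standard check that effective resistance is well defined. The linear map $f\mapsto\dv(w\nabla f)$ sends $\mathbb R^{\cN}$ into the $(N-1)$-dimensional space of vectors with zero sum. If $f$ is in its kernel, then $\sum_ew_e(\nabla f)_e^2=0$ by (\ref{eq:parts}), and $f$ is constant by weak connectivity. The kernel is therefore one-dimensional, and the map is onto that space. Hence, a unit potential from $i$ to $j$ exists and is unique up to an additive constant, so $I$ and $R_{ij}$ are well defined. Clearly $R_{ii}=0$, and replacing $f$ by $-f$ shows that $R_{ji}=R_{ij}$.

\end{document}
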